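# An Ancilla-Free Quantum Fourier Transform of Optimal Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Fourier transform on $n$ qubits underlies phase estimation and Shor's algorithms. Its standard ancilla-free circuit has linear depth. The best previous circuits of depth $O(\log(n/\varepsilon))$ that approximate it with error $\varepsilon$ on every input need either $\Theta(n)$ ancillas or a random choice of circuit. We describe a single unitary circuit of depth $O(\log(n/\varepsilon))$ and size $O(n\log(n/\varepsilon))$ that touches only the $n$ input qubits and has error at most $\varepsilon$ in the operator norm. For every small enough $\varepsilon\ge n^{-O(1)}$, the depth is optimal up to a constant factor even among circuits with arbitrarily many ancillas.

## 1 Introduction

The quantum Fourier transform has been a basic subroutine since the work of Shor [Sho97], and its depth and width have been studied repeatedly [Cop94, CW00, Hal02, BSW25, KBB+25]; see [BPS+26] for a recent account. We write $e(t)=e^{2\pi it}$ and identify the basis states of a register with integers.

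**Definition 1.1.** The *quantum Fourier transform* on $n$ qubits is the unitary
$$\mathrm{QFT}_n:\ |x\rangle\mapsto 2^{-n/2}\sum_{y=0}^{2^n-1}e(xy/2^n)\,|y\rangle .$$
A circuit *implements* a unitary $G$ *with error* $\varepsilon$ if it differs from $G\otimes I$ by at most $\varepsilon$ in the operator norm, where $I$ acts on all other qubits touched by the circuit. These other qubits are *borrowed*. The circuit is *ancilla-free* if there are none.

A borrowed qubit may be in any state and entangled with anything. A *clean* ancilla, by contrast, must be supplied in the state $|0\rangle$.

Our circuits consist of layers of arbitrary one- and two-qubit gates on disjoint qubits. Any two qubits may interact, and there are no measurements. The *depth* is the number of layers and the *size* is the number of gates. Errors add up under composition.

Coppersmith's circuit [Cop94] is ancilla-free and has size $O(n\log(n/\varepsilon))$, but depth $\Theta(n)$. Cleve and Watrous [CW00] reached depth $O(\log n+\log\log(1/\varepsilon))$ with $O(n\log(n/\varepsilon))$ ancillas. They also proved that depth $\Omega(\log n)$ is necessary for small constant error. Hales [Hal02] obtained logarithmic depth with $O(n)$ ancillas.

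The closest earlier work is that of Kahanamoku-Meyer, Blue, Bergamaschi, Gidney and Chuang [KBB+25]. Their *optimistic* circuit is ancilla-free and has depth $O(\log(n/\varepsilon))$, but it is accurate only on average over the input states. To cover all inputs, they surround it with random shifts. This gives either a random circuit with $O(n/\log(n/\varepsilon))$ ancillas or a fixed circuit with more than $2n$ ancillas, most of which hold the randomness. The recent optimal adders of [NTSZ26, LL26] can remove the workspace needed for the shifts, but not the randomness. To our knowledge, it has remained open whether a fixed circuit can be accurate on all inputs and have logarithmic depth with $o(n)$ ancillas. We show that no ancillas are needed.

The construction resembles Hagerup's choice dictionary [Hag17], which builds on the initializable arrays of Katoh and Goto [KG17]. There, a cell known to hold zero carries no information. Its bits can therefore be spent on matching the cells that lie on the wrong side of a barrier with *mates* on the other side, and the total overhead is one flag bit.

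In our setting, the states on which the optimistic circuit cannot be trusted contain a group of qubits whose content is almost known. We spend these qubits on pairing each such state with a mate on which the circuit can be trusted, and one flag qubit records the side. A further step removes the flag. What carries over from [Hag17] is the idea that known content leaves room to spare; the pairing is analogous to the matching there, with an involution on subspaces in place of the pointers. The related use of known qubits as workspace appears in circuit design under the name of conditionally clean ancillas [NZS24, KhG24].

Informally, our result says that logarithmic depth for the Fourier transform costs no space at all.

**Theorem 1.2.** *For all $n\ge1$ and $0<\varepsilon\le1/2$, there is an ancilla-free circuit of depth $O(\log(n/\varepsilon))$ and size $O(n\log(n/\varepsilon))$ that implements $\mathrm{QFT}_n$ with error $\varepsilon$.*

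## 2 A Reduction to Borrowed Qubits

We use three known circuits.

**Lemma 2.1.** *The following operations have exact ancilla-free circuits.*

*(a) [Cop94, MN01] $\mathrm{QFT}_p$, in depth $O(p)$ and size $O(p^2)$.*

*(b) [FFG+06] Fan-out, i.e., adding one qubit modulo 2 to each of $p$ others, in depth $O(\log(p+1))$ and size $O(p)$.*

*(c) [NTSZ26, Theorem 1] Addition of $p$-qubit registers, $|a\rangle|b\rangle\mapsto|a\rangle|a+b\bmod 2^p\rangle$, in depth $O(\log(p+1))$ and size $O(p)$.*

We also need the usual truncation of small phases.

**Lemma 2.2.** *Let $u$ and $v$ be disjoint registers of at most $n$ qubits, and let $r,m\ge1$ be integers. Multiplication by $e(\pm uv/2^r)$ has an ancilla-free circuit of depth $m$, size at most $nm$ and error at most $2\pi n2^{-m}$.*

*Proof.* The operator is the product of the two-qubit gates $e(\pm u_av_b2^{a+b-r})$, where $u_a$ and $v_b$ are the bits of $u$ and $v$. Gates with $a+b\ge r$ are trivial. Omit those with $a+b<r-m$; for each $a$, this changes the phase by less than $2\pi2^{-m}$. The remaining gates form one layer for each value of $a+b$. ∎

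Write $x=2^qX+x'$ and $y=Y+2^py'$, where $X,Y<2^p$ and $x',y'<2^q$. Then
$$e(xy/2^{p+q})=e(XY/2^p)\;e(x'Y/2^{p+q})\;e(x'y'/2^q).\tag{1}$$
This is the Cooley–Tukey decomposition. To carry out $\mathrm{QFT}_{p+q}$, apply $\mathrm{QFT}_p$ to the upper part, multiply by $e(x'Y/2^{p+q})$, apply $\mathrm{QFT}_q$ to the lower part, and exchange the parts.

Sections 3 and 4 are devoted to the following lemma.

**Lemma 2.3.** *Let $k\ge2$ and $m=4k$, and let $n\le2^k$ be a positive multiple of $m$. Then $\mathrm{QFT}_n$ can be implemented with error $O(n2^{-k/2})$ in depth $O(k)$ and size $O(nk)$ with $O(n)$ borrowed qubits.*

To derive Theorem 1.2, take $k=\lceil2\log_2(cn/\varepsilon)\rceil$ for a large constant $c$, and put $m=4k$. Let $\beta$ be an integer constant such that the circuit of Lemma 2.3 borrows at most $\beta$ qubits per input qubit. If $n<(\beta+1)m$, use Lemma 2.1(a).

Otherwise let $n'=m\lfloor n/((\beta+1)m)\rfloor$, so that $n'\ge n/(2\beta+2)$. Cut the register into $O(1)$ pieces, each of whose lengths is either less than $m$ or a multiple of $m$ not exceeding $n'$. By (1), it suffices to transform the pieces one after another, with $O(1)$ phase operations and permutations of the qubits in between.

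A short piece is transformed by Lemma 2.1(a). Every other piece is transformed by Lemma 2.3 and borrows from the at least $n-n'\ge\beta n'$ qubits outside it. The phases are covered by Lemma 2.2, and every permutation of qubits is a product of two layers of swaps. The total error is $O(n2^{-k/2})$, which is at most $\varepsilon$ if $c$ is large enough. This proves Theorem 1.2.

## 3 The Main Construction

This section establishes Lemma 2.3 with one concession: a single clean ancilla, the *flag* $f$, is allowed. Throughout, $F=\mathrm{QFT}_n$, $N=n/m$ and $B=2^m$. A circuit is *cheap* if it has depth $O(k)$ and size $O(nk)$ and borrows $O(n)$ qubits.

### 3.1 The Pairing Scheme

Divide the input register $x$ into $N$ *blocks* of $m$ qubits, so that $x=\sum_{j=1}^NX_jB^{N-j}$. The $k$ most significant qubits of a block form its *head*, and the $k$ least significant qubits form its *tail*. With each block we associate two projectors:

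- the *head projector*, onto the states in which the head is $0^k$ or $1^k$;
- the *tail projector*, onto the states in which the tail is $|+\rangle^{\otimes k}$.

These $2N$ projectors act on disjoint qubits and hence commute. Define $P$ by letting $I-P$ be the product of their complements. States in the range of $P$ are *exceptional*, and states in the range of $I-P$ are *ordinary*.

For some $\eta=O(n2^{-k/2})$, the next three subsections provide the following.

**(A)** A unitary $U$ on $x$, with a cheap exact circuit, such that $\|(U-F)(I-P)\|\le\eta$.

**(B)** A unitary $K$ on $x$ and $O(n)$ further qubits such that $K^2=I$ and $\|PKP\|\le\eta$. Both $K$ and $K'=FKF^{-1}$, controlled by $f$, have cheap circuits with error $\eta$.

**(C)** A cheap exact circuit for the *test* $C=\mathrm{NOT}_f\otimes P+I_f\otimes(I-P)$.

We call $K\psi$ the *mate* of $\psi$. By (B), the mate of an exceptional state is nearly ordinary.

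Let $W=U^{-1}K'UK$, and let $V$ be the following procedure:

> apply $C$;
> **if** $f=1$ **then** apply $W$;
> apply $C$;
> apply $U$;

In the second line only $K$ and $K'$ need to be controlled, since the two other factors of $W$ then cancel when $f=0$. Thus $V$ has a cheap circuit with error $2\eta$.

**Lemma 3.1.** *For every unit vector $\psi$ of the qubits other than $f$, we have $\|V(|0\rangle\psi)-|0\rangle F\psi\|\le6\eta$.*

*Proof.* Let $\Psi=U^{-1}F$ be the correction that $U$ lacks. By (A), $\|(\Psi-I)(I-P)\|\le\eta$. The same bound holds for $\Psi^{-1}$, because $\Psi^{-1}-I=-\Psi^{-1}(\Psi-I)$. Taking adjoints gives
$$\|(I-P)\Psi P\|=\|P(\Psi^{-1}-I)(I-P)\|\le\eta.\tag{2}$$
Since $K'=FKF^{-1}$, we have $W=\Psi K\Psi^{-1}K$. Together with $K^2=I$, this yields
$$\|WP-\Psi P\|=\|(\Psi^{-1}-I)KP\|\le\|(\Psi^{-1}-I)(I-P)\|+2\|PKP\|\le3\eta.\tag{3}$$

After the first two lines of $V$, the state is $|0\rangle(I-P)\psi+|1\rangle WP\psi$. By (2) and (3), it is within $4\eta$ of $|0\rangle(I-P)\psi+|1\rangle P\Psi P\psi$. The test maps the latter to $|0\rangle\big((I-P)\psi+P\Psi P\psi\big)$, which is within $2\eta$ of $|0\rangle\Psi\psi$. Finally, $U\Psi=F$. ∎

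### 3.2 The Ordinary States

Let $F_j$ be $\mathrm{QFT}_m$ on block $j$, and let $\mathrm{Rev}$ reverse the order of the blocks. Repeated use of (1) gives
$$F=\mathrm{Rev}\cdot F_N\,\Phi'_{N-1}F_{N-1}\cdots\Phi'_1F_1 .$$
Here $\Phi'_j$ multiplies by $e(Y_jx'/B^{N-j+1})$, where $Y_j$ is the current content of block $j$ and $x'$ is the number in blocks $j+1,\dots,N$.

Let $\Phi_j$ multiply by $e(Y_jX_{j+1}/B^2)$ instead, so that $\|\Phi_j-\Phi'_j\|\le2\pi/B$. The operator $S_j=F_j^{-1}\Phi_jF_j$ acts only on blocks $j$ and $j+1$. Hence
$$\|F-\mathrm{Rev}\cdot F_1\cdots F_N\cdot S_{N-1}\cdots S_2S_1\|\le2\pi N/B.\tag{4}$$
We define
$$U=\mathrm{Rev}\cdot F_1\cdots F_N\cdot\prod_{j\text{ even}}S_j\cdot\prod_{j\text{ odd}}S_j .$$
By Lemma 2.1(a), $U$ has a cheap exact circuit. It is essentially the optimistic circuit of [KBB+25]. Their guarantee concerns the average error, whereas we need a bound in the operator norm on an explicit subspace. This is the reason for the tail projectors.

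**Lemma 3.2.** $\|(U-F)(I-P)\|=O(N2^{-k})$.

*Proof.* The operators $S_i$ and $S_j$ commute if $|i-j|\ge2$. Therefore the product of the $S_j$ in $U$ arises from $S_{N-1}\cdots S_1$ by interchanging $S_j$ and $S_{j+1}$ for every even $j\le N-2$.

Make these interchanges one at a time. Each contributes an error term consisting of a unitary on blocks $1,\dots,j$, followed by the commutator $[S_{j+1},S_j]$, followed by a unitary. Let $G$ be the product of the complements of the two projectors of block $j+1$. Then $I-P=G(I-P)$, and $G$ commutes with operators on blocks $1,\dots,j$. In view of (4), it suffices to prove
$$\|[S_{j+1},S_j]\,G\|=O(2^{-k}).$$

Both $S_j$ and $S_{j+1}$ preserve the Fourier basis of block $j$ and the standard basis of block $j+2$. Fix a vector from each of these bases. Then $S_j$ and $S_{j+1}$ act on block $j+1$ as
$$D=\mathrm{diag}_X\,e(\alpha X/B)\qquad\text{and}\qquad E=\mathrm{QFT}_m^{-1}\cdot\mathrm{diag}_Y\,e(\theta Y/B)\cdot\mathrm{QFT}_m ,$$
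respectively, for some $\alpha,\theta\in[0,1)$. If $\theta=0$, they commute.

Otherwise consider $\Gamma=ED-e(-\alpha\theta/B)DE$, which is within $2\pi/B$ of $[E,D]$. Put $v=(X-X'+\theta)/B$. Summing a geometric series gives $E_{X',X}=\frac1B\cdot\frac{e(\theta)-1}{e(v)-1}$, and so
$$\Gamma_{X',X}=\frac{(e(\theta)-1)\,e(\alpha(X'-\theta)/B)}{B}\cdot h(v),\qquad h(v)=\frac{e(\alpha v)-1}{e(v)-1}.$$
The first factor is independent of $X$ and has modulus at most $2/B$.

The function $h$ is the product of $(e(\alpha v)-1)/v=2\pi i\int_0^\alpha e(tv)\,dt$ and $v/(e(v)-1)$. The former and its derivative are bounded uniformly in $\alpha$. The latter is analytic on $(-1,1)$, with simple poles at $\pm1$. Thus $|h'(v)|=O((1-|v|)^{-2})$.

If the head of $X$ is neither $0^k$ nor $1^k$, then $B2^{-k}\le X\le B-B2^{-k}-1$. In that range $|v|\le1-2^{-k}$, and hence $|h'(v)|=O(2^{2k})$.

Multiplying $\Gamma$ by $G$ on the right has two effects. It erases the columns whose head is $0^k$ or $1^k$. From every other entry it subtracts the average of the $2^k$ entries in the same row whose column indices agree with its own outside the tail. Across these entries, $v$ varies by less than $2^k/B$. Consequently every entry of the $B\times B$ matrix $\Gamma G$ is $O(2^{3k}/B^2)$, and $\|\Gamma G\|=O(2^{3k}/B)=O(2^{-k})$. ∎

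### 3.3 Finding Mates

Let $T|x\rangle=|x+1\bmod2^n\rangle$ and $Z|x\rangle=e(x/2^n)|x\rangle$. Then $FTF^{-1}=Z$ and $FZF^{-1}=T^{-1}$.

The further qubits on which $K$ acts are an $n$-qubit register $g$, divided into blocks like $x$, and a $k$-qubit register $s$. Neither is assumed to be clean. Let $s^*$ be the $n$-bit number with a copy of $s$ in every head and zeros elsewhere. Define the integer
$$\Delta=\Delta(g,s)=(g\oplus s^*)-g .$$
With $H$ denoting a Hadamard gate on each qubit of $s$, put
$$A=\sum_{g,s}|g,s\rangle\langle g,s|\otimes T^{\Delta}Z^{\Delta},\qquad K=AHA^{-1}.$$

Clearly $K^2=I$. Moreover $K'=A'HA'^{-1}$, where $A'$ is defined like $A$, but with $Z^\Delta T^{-\Delta}$ in place of $T^\Delta Z^\Delta$.

To apply $T^\Delta$, replace $g$ by $g\oplus s^*$ using fan-outs, add $g$ to $x$, restore $g$, and subtract $g$ from $x$. To apply $Z^\Delta$, proceed in the same way with the phases $e(\pm xg/2^n)$ in place of the addition and subtraction. To control $K$ or $K'$, it is enough to control the $k$ Hadamard gates. By Lemmas 2.1 and 2.2, the resulting circuits are cheap and have error $O(n2^{-m})$.

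It remains to show that mates of exceptional states are nearly ordinary. The reason is that $A^{-1}$ writes a record of $s$ into the known head or tail of an exceptional state. After that, $x$ and $g$ leave only a few possibilities for $s$. The Hadamard gates then spread $s$ over all $2^k$ values, and nearly all of them disagree with the record.

**Lemma 3.3.** $\|PKP\|=O(N2^{-k/2})$.

*Proof.* Fix $g$ and $s$. Let $\gamma_i$ be the head of the $i$th least significant block of $g$, and put $\delta_i=(\gamma_i\oplus s)-\gamma_i$. Then
$$\Delta=\sum_{i=1}^N\delta_i2^{-k}B^i,\qquad\Big|\sum_{i'<i}\delta_{i'}2^{-k}B^{i'}\Big|<B^{i-1}.\tag{5}$$
The inequality holds because the sum is the difference of two numbers in $[0,B^{i-1})$. For fixed $g$ and $i$, the map $s\mapsto\delta_i\bmod2^k$ is a bijection.

Consider block $j$ of $x$, and let $i=N+1-j$. By (5), $T^{-\Delta}$ permutes the possible contents of blocks $j+1,\dots,N$. To the number in blocks $1,\dots,j$ it adds
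$$-\delta_iB2^{-k}+c+(\text{a multiple of }B),$$
where the carry $c\in\{-1,0,1\}$ is determined by the contents of blocks $j+1,\dots,N$. We follow the two projectors of block $j$ through $Z^{-\Delta}T^{-\Delta}$.

*The head.* If the head is $0$ or $-1$ modulo $2^k$ before the application of $T^{-\Delta}$, then afterwards it lies in
$$\{-\delta_i-2,\ -\delta_i-1,\ -\delta_i,\ -\delta_i+1\}\pmod{2^k}.\tag{6}$$
The diagonal operator $Z^{-\Delta}$ does not change this.

*The tail.* Suppose that the tail is $|+\rangle^{\otimes k}$. Adding a multiple of $2^k$ leaves it alone. Adding $c$ affects the more significant qubits for at most one of the $2^k$ values of the tail, so it changes a state of this form by at most $2\cdot2^{-k/2}$ times its norm. Different contents of blocks $j+1,\dots,N$ stay orthogonal. Thus $T^{-\Delta}$ preserves the range of the tail projector up to an error of $2\cdot2^{-k/2}$.

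Next, $Z^{-\Delta}$ is a tensor product of one-qubit gates, and it multiplies the tail value $u$ by $e(-u\Delta/B^j)$. By (5), $\Delta/B^j$ is congruent modulo 1 to $\delta_j2^{-k}+\xi$ for some $\xi$ with $|\xi|<1/B$. Up to an error of $2\pi2^k/B$, the tail therefore ends in the state
$$\mathrm{QFT}_k\,|{-\delta_j}\bmod2^k\rangle.\tag{7}$$

Now use the product basis of $x$ that consists of the Fourier basis on each tail and the standard basis on all other qubits. Let $R_{g,s}$ project onto the span of the basis vectors in which, for some $j$, the head of block $j$ satisfies (6) or its tail equals (7). Put
$$R=\sum_{g,s}|g,s\rangle\langle g,s|\otimes R_{g,s}.$$
The projector $P$ is a sum of $2N$ terms, each of which is a head or tail projector times a projector that commutes with it. The two calculations above therefore give
$$\|(I-R)A^{-1}P\|\le N\big(2\cdot2^{-k/2}+2\pi2^k/B\big)=O(N2^{-k/2}).$$

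For a fixed $g$ and a fixed basis vector of $x$, at most $5N$ values of $s$ put that vector in the range of $R_{g,s}$. Hence $RHR$ is a direct sum of submatrices of $H$, each with at most $5N$ rows and columns and with entries $\pm2^{-k/2}$. As in the uncertainty principle of Donoho and Stark [DS89], it follows that $\|RHR\|\le5N2^{-k/2}$. Finally,
$$\|PKP\|=\|(A^{-1}P)^\dagger H(A^{-1}P)\|\le\|RHR\|+2\|(I-R)A^{-1}P\|.\qquad∎$$

### 3.4 Recognizing Exceptional States

In each head, add the first qubit modulo 2 to the other $k-1$ qubits and negate those. In each tail, apply a Hadamard gate and then a NOT gate to every qubit. After this cheap change of basis, each of the $2N$ projectors asks whether all qubits in some group are 1. Since $2N<2^k$, requirement (C) follows from the next lemma.

**Lemma 3.4.** *Consider $J<2^k$ disjoint groups of at most $k$ qubits, and let $b_i$ be the conjunction of the bits in group $i$. The operation $f:=f\oplus(b_1\vee\dots\vee b_J)$ has an exact circuit of depth $O(k)$ and size $O(Jk^2)$ with $O(Jk)$ borrowed qubits.*

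*Proof.* Let $L=\lceil\log_2(J+1)\rceil\le k$, and borrow counters $y_1,\dots,y_J$ of $L$ qubits each, with arithmetic modulo $2^L$. We add $b_i$ to $y_i$ for every $i$ and then detect whether the sum of the counters has changed. The detection uses a borrowed table, in the manner of catalytic computation [BCK+14, Pot17]. There are three subroutines.

*Count* adds $b_i$ to $y_i$ for all $i$ in parallel. It increments the number whose lower bits are group $i$ and whose upper bits are $y_i$, and then decrements the number formed by group $i$ alone. A register is incremented by subtracting first a borrowed register and then its bitwise complement [Gid15], so Lemma 2.1(c) applies.

*Sum* is an in-place circuit that leaves $\sum_iy_i$ in $y_1$. Arrange the counters as the nodes of a binary tree of height $O(L)$ with root $y_1$. Each node is to be replaced by its *total*, the sum of its own value and the totals of its children. We use Draper's adder [Dra00] in a pipelined form.

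First Fourier transform all counters, so that qubit $l$ of a counter with value $y$ is $(|0\rangle+e(y/2^{l+1})|1\rangle)/\sqrt2$. This qubit becomes bit $l$ of the node's total through the following gates:

1. a phase $e(2^{l'-l-1})$ controlled by bit $l'$ of each child's total, for all $l'\le l$;
2. a phase $e(-2^{l'-l-1})$ controlled by bit $l'$ of the node's own total, for all $l'<l$;
3. a Hadamard gate.

At a node of height $t$, execute the phase gates with indices $(l,l')$ in step $2t+l+l'$ and the Hadamard gate on qubit $l$ in step $2t+2l+1$. Within a step, Hadamard gates go first. Then every control bit is ready when it is used, and every qubit receives all its phases before its Hadamard gate. In each step a qubit takes part in $O(1)$ phase gates, and these commute. Thus *Sum* has depth $O(L)$ and size $O(JL^2)$.

*Access* uses a complete binary tree of height $L$ with a borrowed *cell* at each leaf and a borrowed *switch* at each inner node. It runs *Sum* and fans out bit $l$ of $y_1$ to all switches at depth $l$, for all $l$ in parallel. Then, level by level from the bottom, each switch controls a swap of the leftmost cells of its two subtrees. This brings to the leftmost leaf the cell reached by following the switches from the root. *Access* applies a specified gate to that cell and then undoes all its other steps. Its depth is $O(L)$.

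Which cell is accessed depends on the unknown initial values of the switches. For fixed such values, however, different sums lead to different cells, because the two paths part at the first bit in which the sums differ. Now execute:

> **repeat twice**
> &emsp; *Count*; *Access*(add the cell to $f$); *Count*$^{-1}$; *Access*(negate the cell);
> negate $f$;

Let $a$ and $a'$ be the cells selected by $\sum_iy_i$ and by $\sum_iy_i+\sum_ib_i$, respectively. The cell $a'$ is added to $f$ twice, and $a$ is negated between the two additions. Hence the loop negates $f$ exactly if $a=a'$. Since $0\le\sum_ib_i<2^L$, this happens exactly if all $b_i$ are 0. The cell $a$ is negated twice, so all borrowed qubits are restored. ∎

## 4 The Remaining Details

### 4.1 Hiding the Flag

We now show that $f$ can be borrowed rather than clean. Let $Q|x\rangle=e(x^2/2^{n+1})|x\rangle$. The phase has period $2^n$ in $x$, so completing the square gives
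$$\langle x'|F^{-1}QF|x\rangle=2^{-n}\sum_ye\Big(\frac{y^2+2y(x-x')}{2^{n+1}}\Big)=\lambda\,2^{-n/2}\,e\Big(\!-\frac{(x-x')^2}{2^{n+1}}\Big)$$
for a constant $\lambda$. By unitarity, $|\lambda|=1$. We obtain Bluestein's identity [Blu70] in the form
$$F=\lambda^{-1}\,Q\,(F^{-1}QF)\,Q.\tag{8}$$
Its advantage is that on the right-hand side $F$ occurs only in a conjugation.

Let $Q_0=I+|0\rangle\langle0|_f\otimes(Q-I)$, which applies $Q$ if $f=0$. Lemma 3.1 says that $\|V(|0\rangle\otimes I)-|0\rangle\otimes F\|\le6\eta$. Multiplying by $V^{-1}$ on the left and by $F^{-1}$ on the right shows that $\|V^{-1}(|0\rangle\otimes I)-|0\rangle\otimes F^{-1}\|\le6\eta$. Therefore
$$\big\|V^{-1}Q_0V-\big(I+|0\rangle\langle0|_f\otimes(F^{-1}QF-I)\big)\big\|\le24\eta .$$
In other words, $V^{-1}Q_0V$ approximately applies $F^{-1}QF$ if $f=0$ and does nothing if $f=1$. Run it, negate $f$, run it again, and negate $f$ once more. This implements $F^{-1}QF$ with error $O(\eta)$, whatever the state of $f$.

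The outer factors $Q$ in (8) are obtained from $Q_0$ in the same way, and the scalar $\lambda^{-1}$ is a one-qubit gate. To complete the proof of Lemma 2.3, it only remains to find a cheap circuit for $Q$ controlled by $f$.

### 4.2 The Controlled Quadratic Phase

In terms of the bits $x_0,\dots,x_{n-1}$ of $x$,
$$\frac{x^2}{2^{n+1}}=\sum_ax_a2^{2a-n-1}+\sum_{a<b}x_ax_b2^{a+b-n}.$$
As in Lemma 2.2, we keep only the pairs with $n-m\le a+b<n$, at the cost of an error $O(n2^{-m})$. Every remaining term must be multiplied by $f$. We use the identities
$$2fx_a=f+x_a-(f\oplus x_a),\qquad 2fx_ax_b=fx_b+x_ax_b-(f\oplus x_a)x_b .$$
By the first identity, any collection of terms proportional to $fx_a$ can be realized with two fan-outs of $f$ and $O(1)$ layers of one-qubit gates.

Now consider a set of pairs on $q$ qubits in which each qubit belongs to at most $d$ pairs. Suppose that every pair has exactly one member in some fixed set of qubits. Then $f$ can be fanned out to that set, and the second identity handles all the pairs together. After a greedy edge coloring, this takes depth $O(d+\log q)$ and size $O(qd)$.

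The pairs with $a<n/2\le b$ form such a set, with $d\le m$. All other retained pairs satisfy $n/2-m<a<b<n/2$ and so lie within $m$ qubits. Halve these qubits recursively. The pairs first separated at level $i$ again form such a set, now with $d=O(m/2^i)$. The $O(\log m)$ levels together take depth $\sum_iO(m/2^i+\log m)=O(m)$ and size $O(m^2)$.

The whole circuit is cheap. This completes the proof of Lemma 2.3 and hence that of Theorem 1.2.

### 4.3 What Is Not Achieved

The circuit uses gates between distant qubits. A light-cone argument shows that a unitary circuit of logarithmic depth on a line cannot be accurate on all inputs [KBB+25]. The circuit also uses small rotations, and we have not counted the cost of approximating these over a fixed gate set. Its constant factors are much larger than those of the optimistic circuit, which remains preferable when accuracy on average suffices.

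The depth matches the lower bound of [CW00] when $1/\varepsilon$ is polynomial in $n$. For much smaller $\varepsilon$, depth $O(\log n+\log\log(1/\varepsilon))$ is possible with ancillas, and we do not know whether it is possible without them. We make no claim that the size is optimal.

## References

[BCK+14] H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman. Computing with a full memory: catalytic space. In *Proc. STOC 2014*.

[Blu70] L. Bluestein. A linear filtering approach to the computation of discrete Fourier transform. *IEEE Trans. Audio Electroacoust.* 18(4), 1970.

[BPS+26] C. Bruinsma, P. M. Posta, J. Stokvis, D. Grinko and M. Ozols. Quantum Fourier transform toolbox. arXiv:2608.28573, 2026.

[BSW25] E. Bäumer, D. Sutter and S. Woerner. Approximate quantum Fourier transform in logarithmic depth on a line. Preprint, 2025.

[Cop94] D. Coppersmith. An approximate Fourier transform useful in quantum factoring. IBM Research Report RC 19642, 1994.

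[CW00] R. Cleve and J. Watrous. Fast parallel circuits for the quantum Fourier transform. In *Proc. FOCS 2000*.

[Dra00] T. G. Draper. Addition on a quantum computer. arXiv:quant-ph/0008033, 2000.

[DS89] D. L. Donoho and P. B. Stark. Uncertainty principles and signal recovery. *SIAM J. Appl. Math.* 49(3), 1989.

[FFG+06] M. Fang, S. Fenner, F. Green, S. Homer and Y. Zhang. Quantum lower bounds for fanout. *Quantum Inf. Comput.* 6(1), 2006.

[Gid15] C. Gidney. Constructing large increment gates. Blog post, *Algorithmic Assertions*, 2015.

[Hag17] T. Hagerup. An optimal choice dictionary. arXiv:1711.00808, 2017.

[Hal02] L. Hales. *The Quantum Fourier Transform and Extensions of the Abelian Hidden Subgroup Problem*. PhD thesis, University of California, Berkeley, 2002.

[KBB+25] G. D. Kahanamoku-Meyer, J. Blue, T. Bergamaschi, C. Gidney and I. L. Chuang. A log-depth in-place quantum Fourier transform that rarely needs ancillas. arXiv:2505.00701, 2025.

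[KG17] T. Katoh and K. Goto. In-place initializable arrays. arXiv:1709.08900, 2017.

[KhG24] T. Khattar and C. Gidney. Rise of conditionally clean ancillae for efficient quantum circuit constructions. arXiv:2407.17966, 2024.

[LL26] J. Luo and L. Li. A linear-size, logarithmic-depth quantum constant adder with one dirty ancilla. arXiv:2612.03014, 2026.

[MN01] C. Moore and M. Nilsson. Parallel quantum computation and quantum codes. *SIAM J. Comput.* 31(3), 2001.

[NTSZ26] J. Nie, J. Tang, X. Sun and W. Zi. Ancilla-free optimal quantum adder. arXiv:2610.34446, 2026.

[NZS24] J. Nie, W. Zi and X. Sun. Quantum circuit for multi-qubit Toffoli gate with optimal resource. arXiv:2402.05053, 2024.

[Pot17] A. Potechin. A note on amortized branching program complexity. In *Proc. CCC 2017*.

[Sho97] P. W. Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. *SIAM J. Comput.* 26(5), 1997.
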